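# Total variation deblurring produces step functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that total variation regularization with an analytic blur returns a step function for every datum, in dimensions $2\le d\le7$. For the $L^2$ fidelity, the solution has finitely many edges, they are disjoint analytic hypersurfaces, and their number is uniformly bounded over bounded sets of data. No symmetry, source condition or nondegeneracy is assumed. The exact threshold of regularity for the kernel is quasianalyticity. We also prove that, under Gaussian white noise, the solution is almost surely a finite step function in every dimension, with no smoothness assumption on the blur beyond what is needed to pose the problem.

## 1. Introduction

Total variation is used in imaging because it is expected to produce cartoons, that is, flat regions separated by sharp edges. For denoising this is false in general: even the indicator of a rounded square gives a solution with infinitely many level lines (see [8]). Garnett, Le and Vese [9] introduced an analytic kernel $K$ in order to force a simple solution. They studied
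$$\min_{u\in L^{d/(d-1)}(\mathbb R^d)}\ \mathrm{TV}(u)+\lambda\|K*(f-u)\|_p^q,\qquad f\in L^1(\mathbb R^d),\tag{1}$$
where $\mathrm{TV}(u)=|Du|(\mathbb R^d)$, $\lambda>0$ and $1\le p,q<\infty$.

### Previous results

* In [9], minimizers of (1) are shown to be step functions when $f$ and $K$ are radial. For general $f$, almost every level set is shown to be analytic on open sets where $u\in W^{1,1}$ and $\nabla u\neq0$ a.e. An example in [9, §2.4] is offered as evidence that the radial theorem does not extend.
* With *finitely many* measurements, *some* solution is a finite step function. These are the representer theorems of Boyer et al. [2] and Bredies–Carioni [3].
* With infinitely many measurements, the strongest result I know is due to De Castro, Duval and Petit [8]. In the plane, they prove that solutions are finite step functions with the same structure as the true image. They assume that the true image is already such a function, that a nondegenerate source condition holds, and that the noise and the regularization parameter are small. The linear convergence theorem of [7] takes finiteness of the solution as a hypothesis.
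* For general data, known results concern the regularity and convergence of level sets [1, 6, 11] and the occurrence of flat zones [12, 18].

### Arbitrary data

A *scale* is a nondecreasing sequence $L=(L_k)_{k\geq 0}$ with $L_0=1$ and $L_k\le k$ for $k\ge1$. It is *quasianalytic* if $\sum_{k\ge1}1/(kL_k)=\infty$. A real kernel $K$ is *of class $L$* if, for some $C$,
$$\|\partial^\beta K\|_1+\|\partial^\beta K\|_\infty\le C^{k+1}k!\,L_k^k\qquad\text{whenever }|\beta|=k.$$

The analytic case is $L\equiv1$. By Bernstein's inequality it contains all integrable band-limited kernels. It also contains the Gaussian and Poisson kernels, which are the examples in [9]. Indeed, both semigroups satisfy $\|\nabla K_t\|_1\le C/t$ for $t\le1$, and one can put one derivative on each small factor of $K_1=K_{1/2}*(K_{1/(2k)})^{*k}$.

Call $u$ a *cartoon* if
$$u=\sum_jc_j\mathbf 1_{U_j},\qquad \mathrm{TV}(u)=\sum_j|c_j|P(U_j)<\infty .$$
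Here the sum is finite or countable, $c_j\ne0$, $P$ denotes perimeter, and the $U_j$ are bounded open sets whose boundaries are pairwise disjoint, compact, connected, smooth hypersurfaces. These boundaries are the *edges* of $u$.

**Theorem 1.** *Let $2\le d\le7$, and let $K$ be of class $L$ with $L$ quasianalytic. Let $f\in L^1(\mathbb R^d)$, and let $u$ be any minimizer of (1).*

*(a) The function $u$ is a bounded cartoon whose values can accumulate only at $0$. If $L\equiv1$, its edges are real analytic.*

*(b) If $p\ge d/(d-1)$, in particular if $p=2$, then $u$ has finitely many edges.*

*(c) Suppose $p>d/(d-1)$ or $p=q=2$. Then the number of edges is bounded in terms of $d,K,p,q,\lambda$ and an upper bound for $\|f\|_1$. If $p>d/(d-1)$ and $q=1$, the bound does not depend on $f$ at all.*

Neither positivity nor injectivity of $K$ is needed. In particular $Du$ is a pure jump measure, so the open sets considered in [9, Theorem 1] are empty in this setting. There is no conflict with the example in [9, §2.4], which is built from a periodic function and does not meet the standing assumptions $f\in L^1$, $u\in BV(\mathbb R^2)$. Some restriction on $p$ is necessary in (b); see the end of Section 3.

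**Theorem 2.** *Let $d\ge2$, $\lambda>0$, $p=q=2$, and let $L$ be a scale that is not quasianalytic. There are a positive radial kernel $K$ of class $L$, with $\int K=1$ and $\widehat K>0$, and a compactly supported $f\in L^1$, such that the unique minimizer of (1) is smooth and nonconstant.*

Thus, for $2\le d\le7$, all kernels of class $L$ force cartoons if and only if $L$ is quasianalytic.

### Noisy data

Let $d\ge1$, and let $\Omega$ be the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ or a bounded connected Lipschitz domain. Total variation and perimeter are now taken in $\Omega$. Let $\mathcal H$ be a separable Hilbert space with norm $|\cdot|$. Let $A:BV(\Omega)\to\mathcal H$ be linear and injective, and assume that $Au_j\rightharpoonup Au$ whenever $u_j\to u$ in $L^1$ with $\mathrm{TV}(u_j)$ bounded.

Fix an orthonormal basis $(e_k)$ of $\mathcal H$ with $e_1$ parallel to $A\mathbf 1$, and independent standard Gaussians $\xi=(\xi_k)$. One observes $y+\sigma\xi$, where $y\in\mathcal H$ and $\sigma>0$. Since $\xi\notin\mathcal H$, the penalized least squares functional is written as
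$$G(u)=\tfrac12|Au-y|^2-\sigma\,\xi(Au)+\alpha\,\mathrm{TV}(u),\qquad \xi(Au)=\sum_k\xi_k\langle Au,e_k\rangle,\tag{2}$$
with $\alpha>0$. Our only further assumption gives a meaning to the noise term.

**(W)** Almost surely, the series $\xi(Au)$ converges uniformly on bounded subsets of $BV(\Omega)$.

For $n\geq1$ put
$$W_n=\sup_{\mathrm{TV}(u)\le1}\Big|\sum_{k>n}\xi_k\langle Au,e_k\rangle\Big|,\qquad w_n=\mathbb E W_n,\qquad T=\min_u\Big(\mathrm{TV}(u)+\frac{|Au-y|^2}{2\alpha}\Big).$$
Under (W) we have $w_n\to0$. If $y=Af$, then $T\le\mathrm{TV}(f)$.

A set of finite perimeter is *indecomposable* if it has no partition into two sets of positive measure whose perimeters add up to its own. This is the usual measure-theoretic form of connectedness.

**Theorem 3.** *Assume (W). Almost surely $G$ has a unique minimizer, and this minimizer is constant on each piece of a finite partition of $\Omega$ into indecomposable sets. The number of pieces is at most a random variable $N$ that satisfies*
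$$\mathbb E N\le18n+32\,w_nT/\sigma\qquad\text{for every $n\ge1$ with } w_n\le\alpha/(16\sigma).$$

**Corollary 4.** *Let $Au=K*u$ on $\mathbb T^d$ and $\mathcal H=L^2$, where $K$ is a real distribution with no vanishing Fourier coefficient.*

*(a) If $K\in H^{-1+\varepsilon}$ for some $\varepsilon>0$, the minimizer of (2) is almost surely a finite step function.*

*(b) If $K\notin H^{-1}$, then almost surely $G$ is unbounded below, already on trigonometric polynomials.*

*(c) If $K$ is a Gaussian blur and $y=K*f$, then $\mathbb E N\le C_{K,d}\,\log^{d/2}\big(2+\sigma/\alpha+\mathrm{TV}(f)/\sigma\big)$.*

In the plane, (a) covers every injective blur $K\in L^r$ with $r>1$.

### Methods and limits

The proof of Theorem 1 adapts the finiteness argument for minimal surfaces of Tomi [21] (see also Morgan [16]): a nonisolated minimizer lies in a one-parameter family, and such a family cannot end. The proof of Theorem 3 uses Stein's formula [19]. The link between face dimension and degrees of freedom is known in finite dimensions [15, 20]. The idea that Gaussian noise selects finite-dimensional faces of infinite-dimensional convex sets goes back to Tsirelson [22].

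I do not know whether Theorem 1 holds for all data when $d\ge8$, where level sets may be singular. The bound in Theorem 1(c) comes from compactness and is not explicit.

## 2. Finiteness for the prescribed mean curvature problem

In this section $2\le d\le7$ and $L$ is quasianalytic. Let $\mathcal G(\Lambda)$ be the set of $g\in C^\infty(\mathbb R^d)$ such that
$$\|\partial^\beta g\|_\infty\le\Lambda^{k+1}k!\,L_k^k\qquad(|\beta|=k\geq0)\tag{3}$$
and $|\int_Eg|\le P(E)$ for every set $E$ of finite measure. This class is invariant under translations and under $g\mapsto-g$. By Arzelà–Ascoli and dominated convergence, it is compact in $C^\infty_{\rm loc}$.

Call $E$ *$g$-tight* if $|E|<\infty$ and $P(E)=\int_Eg$. The tight sets are the minimizers of
$$\mathcal F_g(E)=P(E)-\int_Eg .$$
An *edge* of a smooth set is a connected component of its boundary.

**Theorem 5.** *For all $\Lambda,V$ there is $N_0=N_0(d,L,\Lambda,V)$ with the following property. If $g\in\mathcal G(\Lambda)$ and $E^*$ is $g$-tight with $|E^*|\le V$, then at most $N_0$ hypersurfaces occur as edges of $g$-tight subsets of $E^*$. In particular, $E^*$ has at most $2^{N_0}$ tight subsets.*

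### 2.1 Regularity

Fix $\gamma=1/4$. The mean curvature $H$ is the sum of the principal curvatures, and is positive for balls. We use the classical regularity theory in the following form.

**Lemma 6.** *(i) Let $g\in\mathcal G(\Lambda)$. Up to a null set, a $g$-tight set $E$ is a bounded open set with smooth boundary, on which $H=g$. The boundary is analytic if $g$ is. Each component of $E$ is tight. If $|E|\le V$, the number and the diameters of the components are bounded in terms of $d,\Lambda,V$.*

*(ii) Let $g_j\to g$ in $\mathcal G(\Lambda)$, and let $E_j$ be $g_j$-tight sets in a fixed ball. A subsequence converges in $L^1$ to a $g$-tight set $E$. For large $j$ in this subsequence, $E_j$ is obtained from $E$ by replacing each edge $\Sigma$ with the normal graph of a function $h_j$, and $h_j\to0$ in $C^{2,\gamma}(\Sigma)$.*

*Proof.* A tight set satisfies $P(E)\le P(F)+\Lambda|E\triangle F|$ for all $F$ of finite measure. It is therefore a $(\Lambda,r_0)$-perimeter minimizer in the sense of [14]. Such sets satisfy two-sided volume density estimates at boundary points [14, Theorem 21.11]. For $d\le7$ their boundaries are of class $C^{1,\gamma}$ [14, Chapters 26 and 28]. The Euler–Lagrange equation is $H=g$. Schauder theory gives smoothness, and [17] gives analyticity. Finite measure and the density estimates give boundedness.

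The functional $\mathcal F_g$ is nonnegative and additive over components, so each component $E'$ is tight. The density estimates then give $|E'\cap B(x,1)|\ge c(d,\Lambda)>0$ for all $x\in E'$. This bounds the number and the diameters of the components.

In (ii) the perimeters are bounded, so a subsequence converges in $L^1$. The limit is tight by lower semicontinuity. The density estimates give Hausdorff convergence of the boundaries. Since $\partial E$ is smooth, the small-excess regularity theorem [14, Chapter 26] makes $\partial E_j$ a normal graph over $\partial E$ with uniform $C^{1,\gamma}$ bounds. Schauder estimates for $H=g_j$ give uniform $C^{3,\gamma}$ bounds, and hence convergence in $C^{2,\gamma}$. ∎

### 2.2 Reduction to one scalar equation

Let $E$ be $g$-tight, and let $\Sigma$ be an edge of $E$ with outer normal $\nu$. For small $h\in C^{2,\gamma}(\Sigma)$, let $E_h$ be obtained from $E$ by replacing $\Sigma$ with $\{x+h(x)\nu(x)\}$. Let $H(h)$ be the mean curvature of this graph, regarded as a function on $\Sigma$. Put
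$$\Psi_g(h)=H(h)-g(\,\cdot+h\nu)\in C^{0,\gamma}(\Sigma).$$

**Lemma 7.** *There are a smooth function $\varphi>0$ on $\Sigma$, an open interval $I\ni0$, and smooth maps $s\mapsto h_s\in C^{2,\gamma}(\Sigma)$ and $s\mapsto b(s)\in\mathbb R$ on $I$, with the following properties.*

*(i) $h_s=s\varphi+O(s^2)$, $\int_\Sigma h_s\varphi=s$, $b(0)=0$, and $\Psi_g(h_s)=b(s)\varphi$.*

*(ii) Every sufficiently small zero $h$ of $\Psi_g$ equals $h_s$, where $s=\int_\Sigma h\varphi$ and $b(s)=0$.*

*(iii) Either $b\equiv0$, or $b$ vanishes at $0$ to a finite order $m$.*

*(iv) In the first case, every $E_{h_s}$ is $g$-tight. In the second case, there is a neighbourhood of $0$ in which $\Psi_{\tilde g}$ has at most $m$ zeros, for every $\tilde g$ sufficiently close to $g$ in $C^{m+3}$ near $\Sigma$.*

*Proof.* The derivative of $\Psi_g$ at $0$ is the Jacobi operator
$$\mathcal J=-\Delta_\Sigma-|\mathrm{II}|^2-\partial_\nu g .$$
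The second variation of $\mathcal F_g$ in the direction $h$ is $\int_\Sigma h\,\mathcal Jh$, and it is nonnegative because $E$ is a minimizer. Since $\Sigma$ is connected, the lowest eigenvalue $\kappa\ge0$ of $\mathcal J$ is simple. It has a positive eigenfunction $\varphi$, which we normalize in $L^2$. All other eigenvalues are positive, so $\mathcal J$ is invertible on $\varphi^\perp$.

Define $\Theta_g$ near the origin of $C^{2,\gamma}\times\mathbb R$, with values in $C^{0,\gamma}\times\mathbb R$, by
$$\Theta_g(h,b)=\Big(\Psi_g(h)-b\varphi,\ \int_\Sigma h\varphi\Big).$$
Its derivative at the origin is an isomorphism, and sends $(\varphi,\kappa)$ to $(0,1)$. Set
$$z(s)=(h_s,b(s))=\Theta_g^{-1}(0,s).$$
The inverse function theorem gives (i) and (ii).

For (iii), put $\ell_k=L_{k+1}$. We claim that there is $C_1$ such that, near the origin,
$$\|(D\Theta_g)^{-1}\|\le C_1,\qquad\|D^k\Theta_g\|\le k!\,C_1^k\,\ell_k^{\,k-1}\quad(k\ge2).\tag{4}$$

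In local coordinates, $H(h)$ is an algebraic expression in $h,\nabla h,\nabla^2h$ with smooth coefficients. Since $C^{0,\gamma}$ is a Banach algebra, $H$ extends to a bounded holomorphic map on a ball of the complexified space. Cauchy's estimates give $\|D^kH\|\le C^kk!$ on a smaller ball.

The $k$-th derivative of $h\mapsto g(\cdot+h\nu)$ is
$$(v_1,\dots,v_k)\mapsto D^kg(\cdot+h\nu)[\nu,\dots,\nu]\;v_1\cdots v_k .$$
By (3), the $C^1(\Sigma)$ norm of the coefficient is at most $C^k(k+1)!\,\ell_k^{\,k+1}$. Since $(k+1)\ell_k^2\le(k+1)^3\le8^k$, this proves (4).

Shrink $I$ so that (4) holds along the curve $z$. Fix $s\in I$ and put $z_k=z^{(k)}(s)/k!$. Differentiating $\Theta_g(z(s))=(0,s)$ gives $\|z_1\|\le C_1$ and, for $k\ge2$,
$$D\Theta_g\,z_k=-\sum_{j=2}^k\ \sum_{\substack{i_1+\dots+i_j=k\\ i_1,\dots,i_j\geq1}}\frac1{j!}D^j\Theta_g[z_{i_1},\dots,z_{i_j}].$$
Note that $(j-1)+\sum_r(i_r-1)=k-1$ and that $\ell_k$ is nondecreasing. Induction therefore gives $\|z_k\|\le a_k\ell_k^{\,k-1}$, where $a(t)=\sum_{k\geq1} a_kt^k$ is the formal solution of
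$$a=C_1t+C_1\sum_{j\ge2}(C_1a)^j .$$
By the analytic implicit function theorem this series converges near $0$, so $a_k\le C^k$. Hence
$$\sup_I|b^{(k)}|\le(CkL_{k+1})^k\qquad(k\geq1).$$
The sequence $kL_{k+1}$ is increasing and $\sum1/(kL_{k+1})=\infty$. By the Denjoy–Carleman theorem [10, Theorem 1.3.8], a function with these bounds that vanishes to infinite order at a point is identically zero. This proves (iii).

If $b\equiv0$, then $H=g$ on the graph of every $h_s$. The first variation formula gives $\frac d{ds}\mathcal F_g(E_{h_s})=0$, so every $E_{h_s}$ is tight.

Suppose instead that $b^{(m)}(0)\ne0$. The map $(\tilde g,h,b)\mapsto\Theta_{\tilde g}(h,b)$ is of class $C^m$ when $\tilde g$ ranges over $C^{m+3}$. Apply the implicit function theorem with parameter $\tilde g$. The zeros of $\Psi_{\tilde g}$ in a fixed neighbourhood of $0$ then correspond injectively to zeros of a function $\tilde b$ on a fixed small interval, on which $\tilde b^{(m)}$ does not vanish. By Rolle's theorem there are at most $m$ of them. ∎

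### 2.3 Proof of Theorem 5

*Step 1: a ball contains only finitely many tight sets.* Fix $g\in\mathcal G(\Lambda)$ and a closed ball $B$. By Lemma 6, the family $\mathcal T$ of $g$-tight subsets of $B$ is compact in $L^1$. Suppose it is infinite. Then its set $\mathcal T'$ of accumulation points is nonempty and compact. Choose $E\in\mathcal T'$ of least volume.

There are $E_j\in\mathcal T\setminus\{E\}$ converging to $E$. By Lemma 6(ii), for some edge $\Sigma$ of $E$, the map $\Psi_g$ has nonzero zeros tending to $0$. By Lemma 7(ii), the zeros of $b$ accumulate at $0$. Hence $b\equiv0$, and all the sets $E_{h_s}$ are tight.

Since $\varphi>0$, we have $h_s<0$ everywhere on $\Sigma$ for small $s<0$. For these $s$, the set $E_{h_s}$ lies in $E\subset B$ and has smaller volume than $E$. The map $s\mapsto E_{h_s}$ is continuous and injective, so these sets belong to $\mathcal T'$. This contradicts the choice of $E$.

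Thus $\mathcal T$ is finite. The same deformation now shows that $b\not\equiv0$ for every $E\in\mathcal T$ and every edge $\Sigma$ of $E$. Let $m(E,\Sigma)<\infty$ be the order of vanishing of $b$ at $0$.

*Step 2: the bound is uniform in $g$.* Suppose that $g_j\in\mathcal G(\Lambda)$ and that the number of edges of $g_j$-tight subsets of $B$ tends to infinity. We may assume that $g_j\to g\in\mathcal G(\Lambda)$ in $C^\infty_{\rm loc}$. Let $\mathcal T$ be the finite family associated with $g$.

For large $j$, every edge of every $g_j$-tight subset of $B$ is a normal graph over an edge $\Sigma$ of some $E\in\mathcal T$, and lies in the neighbourhood provided by Lemma 7(iv). Otherwise a sequence of exceptions would contradict Lemma 6(ii). So the number of these edges is at most $\sum_{E,\Sigma}m(E,\Sigma)$, a contradiction.

*Step 3.* By Lemma 6(i), the set $E^*$ has a bounded number of components, each contained in a ball of bounded radius. Each component of a tight subset of $E^*$ is tight and lies in one of these balls. Step 2 and translation invariance give $N_0$. Finally, a bounded smooth open set is determined by its edges. ∎

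## 3. Proof of Theorem 1

We use the isoperimetric inequality $c_d|E|^{1-1/d}\le P(E)$ for sets of finite measure, and its functional form $c_d\|v\|_{d/(d-1)}\le\mathrm{TV}(v)$.

**The level sets are tight.** Let
$$\mathcal X=\{v\in L^{d/(d-1)}:\ \mathrm{TV}(v)<\infty,\ K*v\in L^p\}.$$
Since $K*f\in L^p$, the minimizer $u$ belongs to $\mathcal X$. The function $\lambda\|\cdot\|_p^q$ is convex and continuous on $L^p$. The subdifferential sum rule therefore gives a subgradient $J\in L^{p'}$ of this function at $K*(f-u)$ such that
$$\int J\,(K*v)\le\mathrm{TV}(v)\quad\text{for all }v\in\mathcal X,\qquad\text{with equality for }v=u.\tag{5}$$
Comparing $u$ with $0$ in (1) gives $\|K*(f-u)\|_p\le\|K*f\|_p$. Hence
$$\|J\|_{p'}\le\lambda q\,(\|K\|_p\|f\|_1)^{q-1},\tag{6}$$
where the right side is read as $\lambda$ if $q=1$.

Put $g=\check K*J$, where $\check K(x)=K(-x)$. For $v\in L^1$ we have $\int J(K*v)=\int gv$. Hölder's inequality and (5) show that $g\in\mathcal G(\Lambda)$, with $\Lambda$ controlled by $K$ and the bound (6). Also $\|g\|_{p'}\le\|K\|_1\|J\|_{p'}$.

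Let $\psi:\mathbb R\to\mathbb R$ be nondecreasing, $1$-Lipschitz, and zero near $0$. Then $\psi(u)\in L^1$, so both $\psi(u)$ and $u-\psi(u)$ lie in $\mathcal X$. By the coarea formula their total variations add up to $\mathrm{TV}(u)$. Therefore
$$\text{equality holds in (5) for }v=\psi(u)\text{ and for }v=u-\psi(u).\tag{7}$$

Fix $t>0$ and take $\psi(s)=\min\{(s-t)_+,\delta\}$. As $\delta\downarrow0$, the functions $\psi(u)/\delta$ converge to $\mathbf 1_{\{u>t\}}$ in $L^1$. Lower semicontinuity gives $P(\{u>t\})\le\int_{\{u>t\}}g$, so $\{u>t\}$ is $g$-tight. In the same way, $\{u<-t\}$ is $(-g)$-tight. We use the smooth open representatives of these sets.

**Proof of (a).** Apply Theorem 5 to $E^*=\{u>\varepsilon\}$ and to $E^*=\{u<-\varepsilon\}$. Only finitely many different sets $\{u>t\}$ and $\{u<-t\}$ occur for $t\ge\varepsilon$. So $u$ takes finitely many values of modulus greater than $\varepsilon$. In particular $u$ is bounded, and its level sets have at most countably many edges $\Sigma_j$ in total.

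For $t>0$ put $G_t=\{u>t\}$ and $G_{-t}=\mathbb R^d\setminus\overline{\{u<-t\}}$. These smooth open sets are nested, and each satisfies $H=g$ on its boundary. If two of the boundaries meet, they are tangent at that point and have the same outer normal. By the strong maximum principle, the two edges through that point coincide. Thus distinct $\Sigma_j$ are disjoint, and each has the same orientation in every $\partial G_t$ that contains it.

Let $U_j$ be the bounded domain enclosed by $\Sigma_j$. Let $c_j$ be the measure of $\{t:\Sigma_j\subset\partial G_t\}$, taken with the sign $+$ if these $G_t$ lie on the inner side of $\Sigma_j$, and with the sign $-$ otherwise. The coarea formula gives
$$\mathrm{TV}(u)=\sum_j|c_j|P(U_j),\qquad Du=\sum_jc_jD\mathbf 1_{U_j}.$$
The series $\sum c_j\mathbf 1_{U_j}$ therefore converges in $L^{d/(d-1)}$ and has the same gradient as $u$, so it equals $u$. Discard the terms with $c_j=0$. Analyticity of the edges follows from Lemma 6(i).

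**Proof of (b).** Suppose that all $(\pm g)$-tight sets have volume at most $V$. Then the edge count in Theorem 5 does not depend on $\varepsilon$, and $u$ has at most $2N_0(d,L,\Lambda,V)$ edges.

Such a volume bound follows from any decomposition
$$g=g_1+g_2,\qquad g_1\in L^1,\qquad\|g_2\|_d\le c_d/2.\tag{8}$$
Indeed, a tight set then satisfies $P(E)\le\|g_1\|_1+P(E)/2$, so $c_d|E|^{1-1/d}\le2\|g_1\|_1$.

If $p\ge d/(d-1)$, then $p'\le d$ and $g\in L^{p'}\cap L^\infty\subset L^d$. We obtain (8) by letting $g_1$ be the restriction of $g$ to a large ball.

**Proof of (c).** We need a uniform value of $V$. If $p>d/(d-1)$, it follows from (6) and
$$c_d|E|^{1-1/d}\le P(E)\le\|g\|_{p'}|E|^{1/p},$$
because $1/p<1-1/d$. When $q=1$, the bound (6) does not involve $f$.

The remaining case is $d=p=q=2$, where $J=2\lambda K*(f-u)$. Let $\|f\|_1\le M$. Then $c_2\|u\|_2\le\mathrm{TV}(u)\le\lambda\|K\|_2^2M^2$. Put
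$$r_\varepsilon=\operatorname{sgn}(u)(|u|-\varepsilon)_+,\qquad v_\varepsilon=u-r_\varepsilon,$$
so that $|v_\varepsilon|\le\varepsilon$. By (7), $\int J(K*v_\varepsilon)\ge0$. Consequently
$$\|K*v_\varepsilon\|_2^2\le\int\big(K*(f-r_\varepsilon)\big)(K*v_\varepsilon)\le\|K\|_1^2\;\varepsilon\,(M+\|r_\varepsilon\|_1).$$
We have $\int_0^\infty\|r_\varepsilon\|_1\,d\varepsilon=\|u\|_2^2/2$. So for each $\eta\in(0,1)$ there is $\varepsilon\in[\eta^2,\eta]$ with
$$\varepsilon\|r_\varepsilon\|_1\le\frac{\|u\|_2^2}{2\log(1/\eta)}.$$
Choose $\eta$ small, depending only on $K,\lambda,M$. Then (8) holds with
$$g_1=2\lambda\check K*K*(f-r_\varepsilon),\qquad g_2=-2\lambda\check K*K*v_\varepsilon .$$
Since $\varepsilon\ge\eta^2$, the norm $\|g_1\|_1$ is bounded in terms of $K,\lambda,M$. ∎

The proofs of (a) and (b) used only the properties of $g$. They therefore also give the following statement.

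**Corollary 8.** *Let $2\le d\le7$ and $u\in L^{d/(d-1)}(\mathbb R^d)$. If $\partial\,\mathrm{TV}(u)$ contains a function $g\in L^d$ that satisfies (3) for a quasianalytic scale, then $u$ is a cartoon with finitely many edges.*

For example, let $\Phi$ be a Gaussian blur followed by a bounded linear map from $L^2$ to a Hilbert space, or followed by sampling at finitely many points. Take $g=2\lambda\Phi^*(y-\Phi u)$. Then, for every $y$, *every* minimizer of $\mathrm{TV}(u)+\lambda|\Phi u-y|^2$ is a finite cartoon. Likewise, the source condition $\Phi^*\omega\in\partial\,\mathrm{TV}(u)$, which underlies the convergence rates of [5], can hold for such $\Phi$ only when $u$ is a finite cartoon with analytic edges.

**Finiteness fails for $p=1$.** Take $p=q=1$, $K$ Gaussian and $f=e^{-|x|}$. Suppose a minimizer $u$ has finitely many edges. Then $K*u$ has Gaussian decay, while $K*f\ge ce^{-|x|}$. So $J=\lambda$ outside a ball, and $g$ tends to a positive constant at infinity. This contradicts $\int_{B_R}g\le P(B_R)$ for large $R$. Thus the finiteness asserted in [9, Theorem 2] needs a restriction on $p$, even for radial data.

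## 4. Proof of Theorem 2

Put $\mu_k=kL_k$ and $M_n=\mu_1\cdots\mu_n$. By hypothesis, $\sum1/\mu_k<\infty$.

**The kernel.** Let $\Gamma_k$ be the Bessel kernel with $\widehat\Gamma_k(\zeta)=(1+|\zeta|^2/\mu_k^2)^{-1}$. It is a positive radial probability density, with variance $C\mu_k^{-2}$ and $\|\nabla\Gamma_k\|_1=C\mu_k$. The variances are summable, so $K=\Gamma_1*\Gamma_2*\cdots$ is a positive radial probability density with $\widehat K>0$.

The convolution of the first $d$ factors is bounded. Putting one derivative on each of the next $n$ factors gives, for $|\beta|=n$,
$$\|\partial^\beta K\|_1+\|\partial^\beta K\|_\infty\le C^{n+1}M_{n+d}\le C^{n+1}(n+d)^{2d}\,n!\,L_n^n .$$
So $K$ is of class $L$.

We also need a lower bound for $\widehat K$. Let $r=|\zeta|\ge1$, and let $n\geq1$ be the number of indices $k$ with $\mu_k\le r$. For $k\le n$ we have $1+r^2/\mu_k^2\le2r^2/\mu_k^2$. For $k>n$ we have $\mu_k\ge k\mu_{n+1}/(n+1)>kr/(n+1)$, and so $\sum_{k>n}r^2/\mu_k^2\le4n$. Hence
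$$\widehat K(\zeta)\ge(2e^4)^{-n}M_n^2\,r^{-2n}.\tag{9}$$

**A calibration.** Put $S_j=\prod_{i\le j}\mu_{\lceil i/6\rceil}$. Then $S_{6n}=M_n^6$, $S_iS_j\le S_{i+j}$, and $j!\le6^jS_j$.

Let $a$ be a large constant, and put $\delta_i=a/\mu_{\lceil i/6\rceil}$ and $D=\sum\delta_i<\infty$. Convolve the indicator of $\{a+D<|x|<a+3D+1\}$ successively with standard mollifiers of radii $\delta_1,\delta_2,\dots$, as in [10, §1.4]. The limit $\chi$ has compact support in $\{|x|\ge a\}$ and satisfies $0\le\chi\le1$. It equals $1$ on the annulus
$$\mathcal A=\{a+2D<|x|<a+2D+1\},$$
and $|\partial^\beta\chi|\le(C/a)^jS_j$ for $|\beta|=j$.

On $\{|x|\ge a\}$, the derivatives of order $j$ of $x/|x|$ are bounded by $(C/a)^jj!$. By Leibniz's rule, the field $Z=-\chi\,x/|x|$ satisfies $|\partial^\beta Z|\le(C/a)^jS_j$, with $C$ depending only on $d$. Take $j=6n$ and compare with (9). For $a$ large enough we get
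$$|\widehat Z(\zeta)|\le C_a(C/a)^{6n}M_n^6\,r^{-6n}\le C_a\widehat K(\zeta)^3\qquad(|\zeta|\geq1).$$

Put $g=-\operatorname{div}Z$. Then $\widehat g/\widehat K^2\in L^2$. Therefore the functions $\prod_{k\le n}(1-\Delta/\mu_k^2)^2g$ converge in $L^2$ to a function $\omega$ with $K*K*\omega=g$. They are all supported in $\operatorname{supp}g$, so $\omega$ is compactly supported and integrable.

**The minimizer.** Let $u\not\equiv0$ be any smooth, compactly supported, radially nonincreasing function whose gradient is supported in $\mathcal A$. Since $|Z|\le1$, we have $\int gv\le\mathrm{TV}(v)$ for all $v$. Since $Z\cdot\nabla u=|\nabla u|$, equality holds for $v=u$.

Set $f=u+\omega/(2\lambda)$, so that $2\lambda K*K*(f-u)=g$. Expanding the square shows that the value of (1) at $v$, minus its value at $u$, equals
$$\Big(\mathrm{TV}(v)-\int gv\Big)+\lambda\|K*(v-u)\|_2^2 .$$
This is positive unless $v=u$. ∎

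## 5. Proof of Theorem 3

We bound the number of pieces by the dimension of a face of the total variation. We bound that dimension by the divergence of the estimator, and we compute the expected divergence by Gaussian integration by parts.

### 5.1 The estimator

Let $\Xi$ be the linear space of sequences $\xi$ for which the series in (W) converges in $BV(\Omega)^*$. It has probability one and contains all finitely supported sequences. Constants do not contribute to the terms with $k\geq2$, so Poincaré's inequality gives $W_n\to0$ on $\Xi$. An almost surely convergent Gaussian series in a Banach space converges in every moment [13, Chapter 3]. Hence $\mathbb EW_n^2\to0$.

Fix $\xi\in\Xi$, write $\xi^{(n)}=\sum_{k\le n}\xi_ke_k$, and choose $n$ with $\sigma W_n\le\alpha/2$. Then
$$G(u)\ge\tfrac12|Au-y|^2-\sigma|\xi^{(n)}||Au|+\tfrac\alpha2\mathrm{TV}(u).$$
Since $A\mathbf 1\ne0$, minimizing sequences are bounded in $BV$. The functional $\xi(A\,\cdot)$ is $L^1$-continuous on bounded subsets of $BV$, being a uniform limit of such functionals. So a minimizer $u_\xi$ exists. It is unique because $A$ is injective.

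The minimizer is characterized by the condition
$$\ell(v):=\langle y-Au_\xi,Av\rangle+\sigma\xi(Av)\le\alpha\mathrm{TV}(v)\quad\text{for all }v,\qquad\text{with equality for }v=u_\xi.\tag{10}$$
Write $m(y)=m(y,\xi)=Au_\xi$. Testing (10) for two data $y,y'$ against each other's minimizers, and adding, gives
$$|m(y)-m(y')|^2\le\langle y-y',\,m(y)-m(y')\rangle.\tag{11}$$

Similarly, if $u_j$ is the minimizer for the truncated noise $\xi^{(j)}$, then $|Au_\xi-Au_j|^2\le\sigma W_j\mathrm{TV}(u_\xi-u_j)$. This tends to $0$, because the coercivity estimate above is uniform in $j$. By (11), $Au_j$ is a continuous function of $\xi_1,\dots,\xi_j$. So $m$ is measurable in $\xi$.

### 5.2 Pieces and flat directions

Define the linear space
$$\mathcal V=\{v\in BV(\Omega):\ Dv=\theta\,Du_\xi\text{ for some bounded Borel function }\theta\}.$$

**Lemma 9.** *If $\dim\mathcal V<\infty$, then $u_\xi$ is constant on each piece of a partition of $\Omega$ into at most $\dim\mathcal V$ indecomposable sets.*

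*Proof.* We use the equality case of the triangle inequality for vector measures: if $\mathrm{TV}(v_1+v_2)=\mathrm{TV}(v_1)+\mathrm{TV}(v_2)$, then $Dv_1=\theta D(v_1+v_2)$ with $0\le\theta\le1$.

Together with the coarea formula, this gives $\psi(u_\xi)\in\mathcal V$ for every nondecreasing $1$-Lipschitz $\psi$. By linearity the same holds for every Lipschitz $\psi$. Since $\mathcal V$ is finite-dimensional, the essential range of $u_\xi$ is finite, and the indicator of each set $\{u_\xi=c\}$ lies in $\mathcal V$.

Start from the partition into these sets. Whenever a piece is decomposable, split it into two sets of positive measure whose perimeters add up to its own. By the equality case above, the two new indicators also lie in $\mathcal V$. Indicators of disjoint sets of positive measure are linearly independent, so the process stops with at most $\dim\mathcal V$ pieces. ∎

For $k\geq1$ define
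$$D_k=\liminf_{j\to\infty}\ j\,\langle m(y+e_k/j)-m(y),\,e_k\rangle,\qquad N=\sum_kD_k .$$
By (11), $0\le D_k\le1$.

**Lemma 10.** *For every $\xi\in\Xi$ we have $\dim\mathcal V\le N$.*

*Proof.* Let $v\in\mathcal V$. For small $|t|$, the function
$$t\mapsto\alpha\mathrm{TV}(u_\xi+tv)=\alpha\int(1+t\theta)\,d|Du_\xi|$$
is affine. It dominates the affine function $\ell(u_\xi+tv)$ and agrees with it at $t=0$, so the two coincide. By (10), $u_\xi+tv$ is then the minimizer for the datum $y+tAv$. Thus
$$m(y+tw)=m(y)+tw\qquad\text{for }w\in A\mathcal V\text{ and small }|t|.\tag{12}$$

Fix $k$. The vectors $\eta_j=j\,(m(y+e_k/j)-m(y))$ have norm at most $1$. Pass to a subsequence that realizes the lower limit $D_k$ and converges weakly to some $\eta$. Then $D_k=\langle\eta,e_k\rangle$.

Let $w\in A\mathcal V$. Apply (11) to $y+e_k/j$ and $y+w/j$, and use (12). For large $j$ this gives $|\eta_j-w|^2\le\langle e_k-w,\eta_j-w\rangle$. In the limit,
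$$\langle e_k-\eta,\ \eta-w\rangle\ge0\qquad\text{for all }w\in A\mathcal V .$$
Since $A\mathcal V$ is a linear space, $e_k-\eta$ is orthogonal to it. Taking $w=0$ gives $D_k\ge|\eta|^2$.

Let $\Pi$ be the orthogonal projection onto the closure of $A\mathcal V$. We obtain $D_k\ge|\Pi\eta|^2=|\Pi e_k|^2$. Summing over $k$ gives $N\ge\dim A\mathcal V=\dim\mathcal V$. ∎

### 5.3 The expected divergence

Let $u_0$ be the minimizer for $\xi=0$. Put
$$\delta=Au_\xi-Au_0,\qquad Q=\sigma\,\xi(\delta).$$
Condition (10), applied to $u_0$ and to $u_\xi$, gives
$$\langle y-Au_0,\delta\rangle\ \le\ \alpha\mathrm{TV}(u_\xi)-\alpha\mathrm{TV}(u_0)\ \le\ \langle y-Au_0,\delta\rangle-|\delta|^2+Q .$$
We also have $\langle y-Au_0,\delta\rangle-|\delta|^2\le\frac14|y-Au_0|^2$. It follows that
$$|\delta|^2\le Q,\qquad\mathrm{TV}(u_\xi-u_0)\le2T+Q/\alpha.\tag{13}$$

Fix $n\geq1$ with $w_n\le\alpha/(16\sigma)$, and put $\tau=4w_n$. Let $\rho(\xi)\in[0,\infty]$ be the least constant such that
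$$\xi(Av)\le\rho\,|Av|+\tau\,\mathrm{TV}(v)\qquad\text{for all }v\in BV(\Omega).$$
It is a lower semicontinuous function of $\xi(A\,\cdot)\in BV^*$, and hence measurable.

By Markov's inequality, the event
$$S=\{\xi\in\Xi:\ W_n\le\tau,\ |\xi^{(n)}|\le2\sqrt n\}$$
has probability at least $1/2$. On $S$ we have $\rho\le2\sqrt n$. If $\xi\in\Xi$ differs from a point of $S$ by a sequence of $\ell^2$ norm at most $t$, then $\rho(\xi)\le2\sqrt n+t$. The Gaussian isoperimetric inequality [4] therefore gives
$$\mathbb P(\rho>2\sqrt n+t)\le\mathbb P(\xi_1>t)\qquad(t\ge0).$$
So $\rho$ has moments of all orders, and $\mathbb E\rho^2\le(2\sqrt n+1)^2\le9n$.

Using (13) and $\sigma\tau\le\alpha/4$, we get
$$Q\le\sigma\rho\sqrt Q+\sigma\tau(2T+Q/\alpha)\le\tfrac12\sigma^2\rho^2+2\sigma\tau T+\tfrac34Q .$$
Thus $Q\le2\sigma^2\rho^2+8\sigma\tau T$. In particular $Q$ is square integrable, and
$$\sigma^{-2}\,\mathbb EQ\le18n+32\,w_nT/\sigma.\tag{14}$$

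Finally, adding $t$ to $\xi_k$ has the same effect on the minimizer as adding $\sigma te_k$ to $y$. So, with the other coordinates fixed, $\langle\delta,e_k\rangle$ is a Lipschitz function of $\xi_k$ with derivative $\sigma D_k$ almost everywhere. One-dimensional Gaussian integration by parts gives
$$\mathbb E\big[\xi_k\langle\delta,e_k\rangle\big]=\sigma\,\mathbb ED_k .$$
By (13),
$$\Big|\sum_{k>j}\xi_k\langle\delta,e_k\rangle\Big|\le W_j\,(2T+Q/\alpha),$$
and the right side tends to $0$ in $L^1(\mathbb P)$ by Cauchy–Schwarz. Summing over $k$ therefore gives $\mathbb EN=\sigma^{-2}\,\mathbb EQ$.

Together with (14), this is the stated bound. In particular $N<\infty$ almost surely, and Lemmas 9 and 10 complete the proof. ∎

### 5.4 Proof of Corollary 4

Use the real trigonometric basis, ordered by the size of the frequency.

(a) For $k\ne0$ we have $|\widehat u(k)|\le\mathrm{TV}(u)/(2\pi|k|)$. So $K\in H^{-1}$ implies that $A$ maps $BV$ into $L^2$, and dominated convergence gives the required continuity.

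Let $e$ be a basis element of frequency $\pm k\ne0$. Then
$$\langle Au,e\rangle=\int Z_e\cdot dDu,\qquad Z_e=\frac{\nabla(\check K*e)}{4\pi^2|k|^2}.$$
The field $Z_e$ has frequency $\pm k$ and amplitude at most $C|\widehat K(k)|/|k|$.

Let $F$ be a finite set of such basis elements, and put $Z=\sum_{e\in F}\xi_eZ_e$. At each point, $(1-\Delta)^{\varepsilon/2}Z$ is a centered Gaussian vector. Sobolev embedding, with an exponent $r>\max(2,d/\varepsilon)$, therefore gives
$$\mathbb E\|Z\|_\infty\le C\big(\mathbb E\|(1-\Delta)^{\varepsilon/2}Z\|_r^r\big)^{1/r}\le C\Big(\sum_{e\in F}|\widehat K(k)|^2|k|^{2\varepsilon-2}\Big)^{1/2}.$$
So $\sum\xi_eZ_e$ converges in mean in the uniform norm. By the Lévy–Itô–Nisio theorem [13, Chapter 2] it converges almost surely. This proves (W), and Theorem 3 applies. Moreover, with $n(R)=\#\{k\in\mathbb Z^d:|k|\le R\}$,
$$w_{n(R)}\le C\Big(\sum_{|k|>R}|\widehat K(k)|^2|k|^{2\varepsilon-2}\Big)^{1/2}.\tag{15}$$

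(b) Suppose that $G$ is bounded below on trigonometric polynomials. Apply this bound to $tu$ and optimize over $t>0$. This gives, with constants depending on $\xi$,
$$\sigma\xi(Au)\le\alpha\mathrm{TV}(u)+C|Au|\le C'\big(\|\nabla u\|_2^2+|Au|^2\big)^{1/2}.$$
By duality,
$$\sum_e\xi_e^2\,\frac{|\widehat K(k)|^2}{|k|^2+|\widehat K(k)|^2}<\infty .$$
If $K\notin H^{-1}$, the coefficients of this series are not summable, so the series diverges almost surely.

(c) If $\widehat K(k)=e^{-c|k|^2}$, then for $R\geq1$ we have $n(R)\le CR^d$, and (15) gives $w_{n(R)}\le Ce^{-cR^2/2}$. Apply Theorem 3 with $n=n(R)$, where $R^2$ is a sufficiently large multiple of $\log(2+\sigma/\alpha+\mathrm{TV}(f)/\sigma)$. ∎
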